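\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\coker}{coker}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
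\newcommand{\ff}{\mathfrak f}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\oR}{\overline R}

\begin{document}
\title[Bass numbers over excellent rings]{Finiteness of Bass numbers of local cohomology over excellent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Hartshorne's infinite dimensional socle occurs for every ideal $I$ with $2\le\dim R/I\le\dim R-2$ in a Noetherian local ring $R$ with equidimensional completion. Starting from this, we determine, for every excellent ring $R$, the ideals $I$ such that all Bass numbers of $H^i_I(M)$ are finite for all $i$ and all finitely generated $M$. Unlike cofiniteness, this property cannot be tested on the irreducible components of $\Spec R$, even when $R$ is complete local.
\end{abstract}
\maketitle

\section{Introduction}

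Let $R$ be a commutative Noetherian ring and $I$ an ideal, and let $H^i_I(-)$ be the $i$th local cohomology functor. The \emph{Bass numbers} of an $R$-module $L$ at a prime $\p$ are
$$\mu^j(\p,L)=\dim_{\kappa(\p)}\Ext^j_{R_\p}(\kappa(\p),L_\p).$$
In particular, $\mu^0(\p,L)$ is the dimension of the socle of $L_\p$.

Huneke \cite{Hu} conjectured that $H^i_I(R)$ has finite Bass numbers when $R$ is regular local. This holds if $R$ contains a field \cite{HS,Ly}, and Ma \cite{Ma} has recently disproved it in the ramified case. For modules other than $R$, finiteness fails already over $S=k[[x,y,u,v]]$: by Hartshorne \cite[\S3]{Ha}, the socle of $H^2_{(u,v)}(S/(xu+yv))$ is infinite dimensional.

This example was generalized to semigroup rings by Helm and Miller \cite{HM}, and to hypersurfaces in polynomial and power series rings by Marley and Vassilev \cite{MV} and by Hellus and St\"uckrad \cite{HSt}. Bahmanpour \cite[Theorem 1]{B1} proved it for a regular system of parameters of any four-dimensional regular local ring, and for any finitely generated module with support $V(xu+yv)$. In Section 2 we remove the regularity and the restriction on the dimension, and we allow any ideal of dimension and codimension at least two.

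\medskip\noindent{\bf Theorem 1.} {\it Let $R$ be a Noetherian local ring with equidimensional completion, and $I$ an ideal with $e:=\dim R/I\ge2$ and $h:=\dim R-e\ge2$. Let $u_1,\dots,u_h,x_1,\dots,x_e$ be a system of parameters with all $u_j\in I$. Then $\Soc H^2_I(N)$ is infinite dimensional for every finitely generated module $N$ with
$$\Supp N=V(x_1u_1+x_2u_2,\;x_3,\dots,x_e,\;u_3,\dots,u_h).$$}

Such systems of parameters always exist, by prime avoidance.

Recall that a module $L$ supported in $V(I)$ is \emph{$I$-cofinite} if all $\Ext^j_R(R/I,L)$ are finitely generated. As in \cite{B1}, let $\mathscr I(R)$ be the set of ideals $I$ such that $H^i_I(M)$ is $I$-cofinite for all $i$ and all finitely generated $M$. Let $\mathscr B(R)$ be the set of ideals for which all these modules have finite Bass numbers at every prime. Then $\mathscr I(R)\subseteq\mathscr B(R)$, and $\mathscr I(R)$ contains all ideals with $\dim R/I\le1$ \cite{DM,BN}.

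For $R$ complete local, \cite[Theorem 2]{B1} says that $I\in\mathscr I(R)$ if and only if each minimal prime $\p$ satisfies $\cd(I,R/\p)\le1$ or $\dim R/(I+\p)\le1$. Here $\cd(I,M)=\sup\{i:H^i_I(M)\ne0\}$. This was extended beyond complete rings in \cite{B2}. These results leave open which ideals outside $\mathscr I(R)$ actually produce infinite socles.

\medskip\noindent{\bf Question.} {\it Which ideals belong to $\mathscr B(R)$?}\medskip

Section 3 answers this for all excellent rings, hence for all complete local rings. For an excellent ring $A$, let $\overline A$ be the product of the normalizations of the rings $A/\p$, with $\p$ minimal. For a normal ring put $\overline A=A$. The \emph{divisorial part} of an ideal $J$ of $A$ is
$$J^\delta=\bigcap\{\q\in\Spec\overline A:\ J\overline A\subseteq\q,\ \height\q\le1\},$$
an empty intersection being $\overline A$. Put $\fd=I^\delta$. Let $R_n=\oR\otimes_R\dots\otimes_R\oR$, with $n$ factors, and let $\fd_n\subseteq R_n$ be the sum of the $n$ extensions of $\fd$.

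\medskip\noindent{\bf Theorem 2.} {\it For an ideal $I$ of an excellent ring $R$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $I\in\mathscr B(R)$.
\item $\mu^0(\p,H^2_I(M))<\infty$ for all primes $\p$ and finitely generated $M$.
\item $\dim_{\kappa(\p)}H^1_I(M)\otimes_R\kappa(\p)<\infty$ for all primes $\p$ and finitely generated $M$.
\item Both of the following hold:
\begin{enumerate}[\upshape(a)]
\item $\dim\big(V(I\oR)\setminus V(\fd)\big)\le1$;
\item $\cd(\fd_n^{\,\delta},\overline{R_n})\le1$ for all $n\ge1$.
\end{enumerate}
\end{enumerate}}

For normal $R$, condition (iv) says that $\Spec R\setminus V(\fd)$ is affine and meets $V(I)$ in dimension at most one. In general, finitely many $n$ suffice for each ring (Remark 3.8), but no bound works for all rings (Example 3.10). The necessity part of \cite[Theorem 2]{B1} follows from Theorem 2 in a few lines (Remark 3.9). For regular rings we can also treat a single prime.

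\medskip\noindent{\bf Corollary.} {\it Let $I$ be a proper ideal of a regular local ring $S$. The socles of all $H^i_I(M)$, for all finitely generated $M$, are finite dimensional if and only if $\height I\le1$ or $\dim S/I\le1$.}\medskip

Proposition 3.11 extends this to excellent normal isolated singularities. We do not obtain a criterion at a single prime for arbitrary local rings.

We write $D_I$ for the ideal transform, so that $D_I(M)=H^0(U,\widetilde M)$ and $H^{i+1}_I(M)=H^i(U,\widetilde M)$ for $i\ge1$, where $U=\Spec R\setminus V(I)$. These are modules over the ring $D_I(R)$, which need not be Noetherian. The basic properties of $D_I$ in \cite[\S2.2]{BS} are used freely. Our other general reference is \cite{Mat}.

\section{Hartshorne's example through ideal transforms}

The goals of this section are Theorem 2.6 and Corollary 2.8. We first collect some known tools.

\begin{lem}\label{cd}
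{\rm(See \cite[\S6.3, \S8.2]{BS} and \cite[Theorem 2.2]{DNT}.)}
\begin{enumerate}[\upshape(1)]
\item The following are equivalent: $\cd(I,R)\le1$; $D_I$ is exact; $ID_I(R)=D_I(R)$; $\Spec R\setminus V(I)$ is affine. They pass to every Noetherian $R$-algebra, and they imply that the minimal primes of $I$ have height at most one.
\item For finitely generated $M$, the number $\cd(I,M)$ depends only on $\Supp M$.
\item If $R$ is excellent and normal with $\dim R\le2$, then $\cd(I^\delta,R)\le1$.
\end{enumerate}
\end{lem}

Part (3) is the Lichtenbaum--Hartshorne theorem applied to the completed local rings of $R$, which are domains. The next lemma is a case of Grothendieck's Finiteness Theorem.

\begin{lem}\label{fin}
{\rm(See \cite[9.5.2]{BS}.)} Let $R$ be a quotient of a regular ring and $N$ a finitely generated module. Then $D_I(N)$, equivalently $H^1_I(N)$, is finitely generated if and only if no $\p\in\Ass N$ has $\height(I+\p)/\p=1$.
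\end{lem}

Call a module $L$ over a local ring $(R,\m,k)$ \emph{tame} if $H^j_\m(L)$ is Artinian for all $j$. If two terms of a short exact sequence are tame, so is the third. Tameness is unaffected by restriction of scalars along a finite homomorphism of local rings.

\begin{lem}\label{tame}
If $L$ is tame, then all $\mu^j(\m,L)$ and $\dim_kL/\m L$ are finite.
\end{lem}
\begin{proof}
Let $\underline x$ generate $\m$. In the spectral sequences
$$\Ext^p_R(k,H^q_\m(L))\Rightarrow\Ext_R^{p+q}(k,L),\qquad H^p(\underline x;H^q_\m(L))\Rightarrow H^{p+q}(\underline x;L),$$
all initial terms are Artinian and killed by $\m$. The top Koszul cohomology of $L$ is $L/\m L$.
\end{proof}

The following observation adapts the proof of Serre's affineness criterion; compare \cite{GH}.

\begin{lem}\label{serre}
Let $I\subseteq J$ be ideals and $M$ a finitely generated module. There is a finitely generated module $K$ such that $D_I(M)/JD_I(M)$ embeds in $\Hom_R(R/J,H^2_I(K))$.
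\end{lem}
\begin{proof}
Generators of $J$ give an exact sequence $0\to K\to M^r\to JM\to0$. Since $M/JM$ is $I$-torsion, $D_I(JM)=D_I(M)$. So $D_I(M)^r\to D_I(M)\to H^2_I(K)$ is exact, and the first map has image $JD_I(M)$.
\end{proof}

A jump in the height of $I$ on a subvariety is a classical obstruction to affineness (see \cite{Br}), and it is the obstruction to cofiniteness used in \cite[Proposition 3.4]{B1}. We show that it makes the closed fibre of the ideal transform infinite.

\begin{prop}\label{jump}
Let $(R,\m,k)$ be complete local, $I\subseteq\m$, and $N$ finitely generated. Suppose that $\p\subseteq\q$ are primes with $\p\in\Ass N$,
$$\height(I+\p)/\p=1\quad\text{and}\quad\height(I+\q)/\q\ge2.$$
Then $\dim_kD_I(N)/\m D_I(N)=\infty$.
\end{prop}
\begin{proof}
Put $D=D_I(N)$ and $P=\bigcap_n\m^nD$. Suppose that $D/\m D$ is finite dimensional. Since $D/P$ is separated and $R$ is complete, $D/P$ is finitely generated \cite[Theorem 8.4]{Mat}.

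Let $N_n$ be the image of $N$ in $N_\q/\q^nN_\q$. As $\Ass N_n\subseteq\{\q\}$, Lemma \ref{fin} shows that $D_I(N_n)$ is finitely generated. So $P$ maps to zero in $D_I(N_n)$. Since $I\not\subseteq\q$, the map $D\to D_I(N_n)$ localizes at $\q$ to $N_\q\to N_\q/\q^nN_\q$. Hence $P_\q\subseteq\bigcap_n\q^nN_\q=0$.

An embedding $R/\p\subseteq N$ gives $D_I(R/\p)\subseteq D$. This submodule is torsion-free over $R/\p$, and $\p\subseteq\q$, so it meets $P$ in zero. Thus it embeds in $D/P$ and is finitely generated, contrary to Lemma \ref{fin}.
\end{proof}

\begin{thm}\label{hart}
Let $(R,\m,k)$, $I$ and $N$ be as in Theorem 1. Then both $D_I(N)/\m D_I(N)$ and $\Soc H^2_I(N)$ are infinite dimensional.
\end{thm}
\begin{proof}
Neither space changes on completion, so let $R$ be complete and equidimensional. Put $\fa=(x_1u_1+x_2u_2,x_3,\dots,x_e,u_3,\dots,u_h)$.

The $x_i$ form a system of parameters of $R/I$, so $I+\fa=I+(x_3,\dots,x_e)$ has dimension $2$. Choose a prime $\fs\supseteq I+\fa$ with $\dim R/\fs=2$, and a minimal prime $\p\subseteq\fs$ of $\fa$. Then $\p\in\Ass N$. Since $\fa$ has $\dim R-3$ generators and $R$ is equidimensional and catenary, $\dim R/\p\ge3$. Equality holds because $\fa+(x_1-u_1,x_2,u_2)$ is $\m$-primary. Hence $\height(I+\p)/\p=1$.

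Let $B$ be the normalization of $R/\p$, a complete local domain of dimension $3$. Suppose that $\height(x_1,x_2)B=2$. Then $x_1,x_2$ is a regular sequence on $B$, and $x_1u_1+x_2u_2=0$ gives $u_1,u_2\in(x_1,x_2)B$. So $(x_1,x_2)B$ contains the whole system of parameters and has height $3$, which is absurd. Therefore there is a prime $\q\supseteq\p+(x_1,x_2)$ of $R$ with $\dim R/\q\ge2$. The ideal $I+\q$ is $\m$-primary. By Proposition \ref{jump}, $D/\m D$ is infinite dimensional, where $D=D_I(N)$.

By Lemma \ref{tame}, $D$ is not tame. The cokernel of $N\to D$ is supported in $V(I+\fa)$, so $H^j_\m(D)$ is Artinian for $j\ge3$. Also $H^0_I(D)=H^1_I(D)=0$ and $H^2_I(D)=H^2_I(N)$. The spectral sequence $H^p_\m(H^q_I(D))\Rightarrow H^{p+q}_\m(D)$ therefore gives
$$H^0_\m(D)=H^1_\m(D)=0,\qquad H^2_\m(D)\cong\Gamma_\m(H^2_I(N)).$$
Thus $\Gamma_\m(H^2_I(N))$ is not Artinian, and its socle is infinite dimensional.
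\end{proof}

Over a normal ring, finiteness of the fibres of the ideal transform even forces affineness.

\begin{prop}\label{zmt}
Let $(B,\m,k)$ be an excellent normal local domain and $J$ a proper ideal whose minimal primes all have height one. Suppose that $\cd(JB_\q,B_\q)\le1$ for all primes $\q\ne\m$ and that $\dim_kD_J(B)/\m D_J(B)<\infty$. Then $\cd(J,B)\le1$.
\end{prop}
\begin{proof}
Put $D=D_J(B)$. By Lemma \ref{cd}(1), $D/JD$ is supported at $\m$, so $\m^c\subseteq JD$ for some $c$. It suffices to prove $\m D=D$. For this we may complete $B$, keeping the relation $\m^c\subseteq JD$.

Suppose that $\m D\ne D$, and put $P=\bigcap_n\m^nD$ and $\fb=P\cap B$. As in Proposition \ref{jump}, $A=D/P$ is a finite $B$-algebra. It is nonzero and has support $V(\fb)$. Since $\m^c$ kills $A/JA$, the ideal $J+\fb$ is $\m$-primary. Proposition \ref{jump}, with $N=B$ and $\p=0$, now gives $\dim B/\fb\le1$.

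Choose $0\ne x\in\m$ and $n$ with $\m^n\subseteq xB+\fb$. In the ring $E=D/xD$ we then have $\m^nE=\m^{n+1}E$. This ideal is finitely generated, so Nakayama's lemma gives $s\in1+\m E$ with $\m^ns=0$. But $E$ embeds in $D_J(B/xB)$, which has no $J$-torsion. Hence $s=0$, so $\m E=E$ and $\m D=D$, a contradiction.
\end{proof}

\begin{cor}\label{aff}
Let $J$ be an ideal of an excellent normal domain $B$. If $D_J(B)\otimes_B\kappa(\q)$ is finite dimensional for all primes $\q$, then $\cd(J^\delta,B)\le1$.
\end{cor}
\begin{proof}
We may assume $J\neq0$. Both $D_J(B)$ and $D_{J^\delta}(B)$ equal the intersection of the $B_\p$ over the height one primes $\p\not\supseteq J$. If the assertion fails, take $\q$ minimal with $\cd(J^\delta B_\q,B_\q)>1$. This contradicts Proposition \ref{zmt}.
\end{proof}

\section{A characterization of $\mathscr B(R)$ over excellent rings}

We now prove Theorem 2. Necessity of the criterion will follow from Section 2. For sufficiency, we separate the branches of $\Spec R$ along a closed set of dimension at most three (Proposition 3.4) and then control what happens on that set (Proposition 3.5).

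Let $(R,\m)$ be local. Let $\F_n$ be the class of modules $L$ having a finitely generated submodule $L'$ with $\dim\Supp L/L'\le n$; this is the class $\mathrm{FD}_{\le n}$ of \cite{AB}. It is closed under submodules, quotients and extensions, and $H^j_\m(L)$ is Artinian for $L\in\F_n$ and $j>n$. Put
$$\W=\{L\in\F_2:\ H^2_\m(L)\text{ is Artinian}\}.$$
Then $\F_1\subseteq\W$, and $\W$ is closed under extensions. It is also closed under quotients, because $H^3_\m$ is Artinian on $\F_2$.

\begin{lem}\label{W}
Let $(R,\m)$ be local, $I\subseteq\m$, and $N$ finitely generated.
\begin{enumerate}[\upshape(1)]
\item If $H^i_I(N)\in\W$ for all $i$, then all $H^i_I(N)$ are tame.
\item If $I\subseteq\fe\subseteq\m$ and $\cd(\fe,R)\le1$, then all $H^i_I(N)$ are tame.
\item If $f:L\to L'$ is a map of tame modules and $\ker f\in\W$, then $\ker f$ and $\coker f$ are tame.
\end{enumerate}
\end{lem}
\begin{proof}
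(1) In $H^p_\m(H^q_I(N))\Rightarrow H^{p+q}_\m(N)$, the abutment and the terms with $p\ge2$ are Artinian. A term with $p\le1$ receives no differential, and its outgoing differentials have Artinian targets. So it is Artinian.

(2) The modules $D_I(N)$ and $H^i_I(N)$, $i\ge2$, are modules over $D_\fe(R)$, in which $\m$ generates the unit ideal. So all $H^j_\m$ vanish on them. Finally, $H^0_I(N)$ is finitely generated, and $H^1_I(N)$ is the quotient of $D_I(N)$ by a finitely generated module.

(3) Put $K=\ker f$. The module $H^j_\m(K)$ is Artinian for $j\ge2$ by hypothesis, and for $j=0$ because $K\subseteq L$. For $j=1$, use the exact sequence $H^0_\m(f(L))\to H^1_\m(K)\to H^1_\m(L)$ and $f(L)\subseteq L'$. Thus $K$ is tame, and then so are $f(L)$ and $\coker f$.
\end{proof}

\emph{From here through Proposition 3.6, $(R,\m)$ is complete local, $I\subseteq\m$, and conditions {\rm(a)} and {\rm(b)} of Theorem 2 hold.} The \emph{dimension} of a prime $\q$ of a finite $R$-algebra $C$ means $\dim C/\q$. It is preserved by contraction.

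A nonempty open subset of the spectrum of a $d$-dimensional local domain has dimension at least $d-1$. So by (a), the primes in $V(I\oR)\setminus V(\fd)$ have dimension at most $2$. The case $n=1$ of (b) says that $\cd(\fd,\oR)\le1$.

We shall use the following test repeatedly. If the support of a $C$-module $L$ contains only finitely many primes $\fs$ of dimension at least $2$, and $L_\fs$ is finitely generated for each of them, then $L\in\F_1$.

\begin{lem}\label{small}
Let $J$ be an ideal of a finite $R$-algebra $C$, let $G$ be a finitely generated $C$-module with $\dim G\le3$, and let $\fs$ be a prime of dimension at least $2$. Then $H^i_J(G)_\fs=0$ for $i\ge2$, and $H^1_J(G)_\fs$ is Artinian over $C_\fs$. If the latter is nonzero, then $\fs$ has dimension $2$ and is minimal over $J+\p$ for some $\p\in\Supp G$ of dimension $3$ with $J\not\subseteq\p$. There are only finitely many such $\fs$.
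\end{lem}
\begin{proof}
We have $\dim G_\fs\le1$. This gives the vanishing, and also the Artinian property, which holds for local cohomology in the top degree \cite[\S7.1]{BS}. If $H^1_J(G)_\fs\ne0$, then by Lemma \ref{cd}(2) $H^1_J(C/\p)_\fs\ne0$ for some minimal prime $\p$ of $G$. So $\p\subsetneq\fs$, $J\not\subseteq\p$ and $J\subseteq\fs$. The remaining assertions follow.
\end{proof}

Two remarks allow us to enlarge a normal domain $B$ that is finite over $R$. First, if $B\subseteq B'$ is a finite extension of normal domains, then $V(J^\delta B')=V((JB')^\delta)$. So $\cd(J^\delta,B)=\cd((JB')^\delta,B')$. Second, if $A\to A'$ is a finite map with nilpotent kernel, then any map $A\to B$ extends to $A'\to B'$ for some such $B'$. Indeed, one can normalize the quotient of $A'\otimes_AB$ by a prime lying over $0$.

\begin{lem}\label{lifts}
Let $B$ be a domain that is a finite $R$-algebra.
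\begin{enumerate}[\upshape(1)]
\item If $\dim B\ge4$, then $V(\sigma(\fd)B)$ is the same for all $R$-algebra maps $\sigma:\oR\to B$.
\item Let $B$ be normal of dimension $3$, and let $\sigma_1,\dots,\sigma_n:\oR\to B$ be $R$-algebra maps, with $n\ge0$. Then $J=IB+\sum_i\sigma_i(\fd)B$ satisfies $\cd(J^\delta,B)\le1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{cd}(1), the minimal primes of $\sigma(\fd)B$ have dimension at least $3$. The primes in $V(IB)\setminus V(\sigma(\fd)B)$ have dimension at most $2$. So $V(\sigma(\fd)B)$ is the closure of the set of primes of dimension at least $3$ in $V(IB)$.

(2) Let $n\ge1$. The $\sigma_i$ define a map $R_n\to B$, and $J=\fd_nB$. After enlarging $B$, this map passes through one of the normal domains $B_0$ whose product is $\overline{R_n}$. If $\dim B_0=3$, then $B_0\subseteq B$ and (b) applies. If $\dim B_0\ge4$, then (1) for $B_0$ gives $V(J)=V(\sigma_1(\fd)B)$. Hence $\cd(J,B)\le1$ and $V(J^\delta)=V(J)$.

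Let $n=0$; we may assume $J\ne0$. After enlarging $B$, choose $\sigma:\oR\to B$ and put $\fb=\sigma(\fd)B$. If $\fb=B$, then $\dim B/J\le1$ by (a), so $J^\delta=B$. Otherwise $\Spec B\setminus V(\fb)$ is an excellent normal affine scheme of dimension at most $2$, and $V(\fb)\subseteq V(J^\delta)$. By Lemma \ref{cd}(3), its open subset $\Spec B\setminus V(J^\delta)$ is affine.
\end{proof}

\begin{prop}\label{flat}
There are a finite $R$-algebra $R^\flat$, an ideal $\fe\supseteq IR^\flat$, a direct factor $\oR^\circ$ of $\oR$, and an $R$-algebra map $R^\flat\to\oR^\circ$ with nilpotent kernel, such that:
\begin{enumerate}[\upshape(1)]
\item $R_\p\to R^\flat_\p$ is bijective for all primes $\p$ of dimension at least $4$;
\item $V(\fe\oR^\circ)=V(\fd\oR^\circ)$;
\item $\cd(\fe,R^\flat)\le1$ and $\dim\big(V(IR^\flat)\setminus V(\fe)\big)\le1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $T=V(\ft)\subseteq\Spec R$ be the union of the images of the irreducible components of $\Spec R_2$ of dimension at most $3$. Let $\oR^\circ$ be the product of those domain factors of $\oR$ in which $\ft$ is nonzero. Let $\widetilde R$ be the integral closure of $R$ in $D_\ft(R)$. The map $D_\ft(R)\to D_\ft(\oR)$ has nilpotent kernel and carries $\widetilde R$ into $\oR^\circ$. Choose a finite $R$-subalgebra $R^\flat\subseteq\widetilde R$ with the same image as $\widetilde R$. Then $R\to R^\flat$ is an isomorphism off $T$, which gives (1).

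Put $Y=V(\fd)$. We claim that two points $z_1\in Y$ and $z_2\notin Y$ of $\Spec\oR^\circ$ have different images in $\Spec R^\flat$. We may assume that they lie over the same prime $\p$ of $R$. Let $A$ be the henselization of $R_\p$. Then $\oR\otimes_RA=\prod_zA_z$, a product of local rings indexed by the points $z$ of $\Spec\oR$ over $\p$. Let $Z_1$ and $Z_2$ be the unions of the images of the $\Spec A_z$ with $z\in Y$ and with $z\notin Y$, respectively. These closed sets cover $\Spec A$.

Suppose that a point of $Z_1\cap Z_2$ does not lie over $T$. It lifts to a point $\eta$ of $\Spec(A_z\otimes_AA_{z'})$, for some $z\in Y$ and $z'\notin Y$. The image of $\eta$ in $\Spec R_2$ lies on a component of dimension at least $4$. Specializing $\eta$ to a closed point, we find a point of this component whose two projections are $z$ and $z'$. This contradicts Lemma \ref{lifts}(1).

So there is an idempotent $\varepsilon\in D_\ft(A)=D_\ft(R)\otimes_RA$ which, off $T$, equals $1$ on $Z_1$ and $0$ on $Z_2$. Integral closure commutes with localization and with \'etale base change \cite[Tag 03GC]{St}. Hence $\varepsilon\in\widetilde R\otimes_RA$. The rings $A_{z_1}$ and $A_{z_2}$ are local and have primes not lying over $T$. So $\varepsilon$ maps to $1$ in the first and to $0$ in the second. Thus some element of $R^\flat\otimes_R\kappa(\p)$ vanishes at $z_2$ but not at $z_1$, proving the claim.

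Let $\fe$ be the radical ideal defining the image of $Y\cap\Spec\oR^\circ$. The claim gives (2). Since $\Spec\oR^\circ\to\Spec R^\flat$ is finite and surjective, (3) follows from (2), Lemma \ref{cd}(2), condition (a) and going up.
\end{proof}

The next proposition is where (b) is used for $n>1$.

\begin{prop}\label{three}
Let $G$ be a finitely generated $R$-module and $G'$ a finitely generated $R^\flat$-module, both of dimension at most $3$. For an $R$-linear map $\varphi:G\to G'$, let $K(\varphi)\subseteq H^1_I(G)$ be the preimage of $\Gamma_\fe(H^1_I(G'))$. Then $K(\varphi)\in\W$. In particular, taking $G'=0$, we have $H^1_I(G)\in\W$.
\end{prop}
\begin{proof}
\emph{Step 1: a change of rings.} Put $A=R/\Ann_R(G\oplus G')$. By Lemma \ref{small} we may assume $\dim A=3$. Choose finitely many generators of the $R$-algebra $R^\flat$, and a monic equation over $R$ for each. Let $A'\neq0$ be a finite free $A$-algebra over which these equations split into linear factors.

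Let $Q$ be the product of the localizations of $A$ at its primes of dimension $3$, and put $Q'=A'\otimes_AQ$. The integral closure of $A$ in $Q'_{\rm red}$ is finite over $A$, and it is a product of normal domains of dimension $3$. Let $C\subseteq Q'$ be the algebra generated by the image of $A'$ and by lifts of finitely many generators of this integral closure. Then $C$ is finite over $A$, we have $C\otimes_AQ=Q'$, and $C_{\rm red}$ is that integral closure.

The map $Q\to Q'$ splits as a map of $Q$-modules. So there is an $A$-linear map $\lambda:C\to A$ such that $c=\lambda(1)$ satisfies $\dim A/cA\le2$. The map $G\to\Hom_A(C,G)$, $g\mapsto\lambda(-)g$, followed by evaluation at $1$, is multiplication by $c$. The corresponding maps for $G'$ are $R^\flat$-linear, and all these maps commute with $\varphi$. Hence the image of $K(\Hom_A(C,\varphi))\to K(\varphi)$ contains $cK(\varphi)$.

At each of the finitely many primes $\fs$ of Lemma \ref{small}, $K(\varphi)/cK(\varphi)$ localizes to an Artinian module over the Artinian ring $(A/cA)_\fs$. So $K(\varphi)/cK(\varphi)\in\F_1$, and it suffices to treat $\Hom_A(C,\varphi)$. Splitting $C$ into its local factors, we may therefore assume the following: $B=C_{\rm red}$ is a normal domain, $G$ is a $C$-module, $G'$ is an $R^\flat\otimes_RC$-module, and $\varphi$ is $C$-linear.

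\emph{Step 2: submodules of $K(\varphi)$ lying in $\W$.} Since the chosen equations split over $C$, every domain quotient of $R^\flat\otimes_RC$ is a quotient of $B$. So the primes of dimension $3$ of $R^\flat\otimes_RC$ are the kernels $\mathfrak P_\sigma$ of the maps to $B$ induced by the finitely many $R$-algebra maps $\sigma:R^\flat\to B$.

Let $\Sigma$ be a set of such maps, possibly empty. Let $\ff_\Sigma\subseteq C$ be the preimage of $(IB+\sum_{\sigma\in\Sigma}\sigma(\fe)B)^\delta$. Over a finite normal extension of $B$, each $\sigma$ extends to $\oR^\circ$. So Proposition \ref{flat}(2) and Lemma \ref{lifts}(2) give $\cd(\ff_\Sigma,C)\le1$. Let $G'_\Sigma$ be the largest submodule of $G'$ supported in $\bigcup_{\sigma\in\Sigma}V(\mathfrak P_\sigma)$, and put
$$G_\Sigma=\varphi^{-1}(G'_\Sigma),\qquad H_\Sigma=H^1_{\ff_\Sigma}(G_\Sigma).$$
If $\ff_\Sigma=C$, then $H_\Sigma=0$. Otherwise $H_\Sigma$ is tame by Lemma \ref{W}(2), and it lies in $\F_2$ by Lemma \ref{small}. Thus $H_\Sigma\in\W$.

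Since $IC\subseteq\ff_\Sigma$, there is a natural map $H_\Sigma\to H^1_I(G)$. Its composite with $H^1_I(\varphi)$ factors through $H^1_{\ff_\Sigma}(G'_\Sigma)$. This module is $\fe$-torsion, because $\sigma(\fe)\subseteq\ff_\Sigma B$ for $\sigma\in\Sigma$. Hence $H_\Sigma$ maps into $K(\varphi)$.

\emph{Step 3: the cokernel of $\bigoplus_\Sigma H_\Sigma\to K(\varphi)$ lies in $\F_1$.} This will finish the proof. Let $\fs$ be one of the finitely many primes of $C$ of dimension $2$ in $\Supp H^1_I(G)$, and take
$$\Sigma=\{\sigma:\ \sigma(\fe)\subseteq\fs B\}.$$
Here $IB\ne0$, the prime $\fs B$ has height one, and $IC\subseteq\ff_\Sigma\subseteq\fs$. So $(H_\Sigma)_\fs=H^1_I(G_\Sigma)_\fs$. Consequently the cokernel $E$ of $(H_\Sigma)_\fs\to K(\varphi)_\fs$ embeds in $H^1_I(G/G_\Sigma)_\fs$. The image of $E$ in $H^1_I(G'/G'_\Sigma)_\fs$ consists of $\fe$-torsion elements.

The latter module has no nonzero $\fe$-torsion. Indeed, by Lemma \ref{small}, any of its associated primes in $R^\flat\otimes_RC$ lies over $\fs$ and contains some $\mathfrak P_\sigma\in\Supp G'/G'_\Sigma$. As $\mathfrak P_\sigma$ is a minimal prime, this forces $\sigma\notin\Sigma$. The associated prime is then the preimage of $\fs B$ under the map induced by $\sigma$, so it does not contain $\fe$.

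Thus $E$ lies in the localized kernel of $H^1_I(G/G_\Sigma)\to H^1_I(G'/G'_\Sigma)$. That kernel is finitely generated, since $G/G_\Sigma\to G'/G'_\Sigma$ is an injection of finitely generated modules. So $E$ is finitely generated over $C_\fs$, as required.
\end{proof}

\begin{prop}\label{suff}
For every finitely generated $R$-module $M$, all $H^i_I(M)$ are tame.
\end{prop}
\begin{proof}
Let $M'$ be the quotient of $M\otimes_RR^\flat$ by its largest submodule of dimension at most $3$, and let $\alpha:M\to M'$ be the natural map. Its kernel and cokernel are killed by an ideal $\fc$ with $\dim R/\fc\le3$. By Artin--Rees, $\fc^nM\cap\ker\alpha=0$ for some $n$. The $R^\flat$-module $L=\fc^{n+1}M'$ lies in $\alpha(\fc^nM)\cong\fc^nM$. We obtain exact sequences
$$0\to L\to M\to G\to0,\qquad0\to L\to M'\to G'\to0,$$
with $G$ and $G'$ of dimension at most $3$. The map $\alpha$ is the identity on $L$ and induces $\varphi:G\to G'$.

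All $H^i_I(L)$ are tame. To see this, split $R^\flat$ into local factors. On a factor where $\fe$ is proper, apply Lemma \ref{W}(2). On the others, $V(I)$ has dimension at most one by Proposition \ref{flat}(3), and Lemma \ref{W}(1) applies.

Next, $H^i_I(G)\in\F_1$ for $i\ne1$ by Lemma \ref{small}, and $H^1_I(G)\in\W$ by Proposition \ref{three}. So all $H^i_I(G)$ are tame. Let $\partial^i:H^i_I(G)\to H^{i+1}_I(L)$ be the connecting maps. In view of Lemma \ref{W}(3) and the exact sequences
$$0\to\coker\partial^{i-1}\to H^i_I(M)\to\ker\partial^i\to0,$$
it remains only to prove that $\ker\partial^1\in\W$.

We have $\partial^1=\partial'\circ H^1_I(\varphi)$, where $\partial':H^1_I(G')\to H^2_I(L)$ is $R^\flat$-linear. The module $H^2_I(L)$ has no $\fe$-torsion, since it is a $D_\fe(R^\flat)$-module and $\fe$ generates the unit ideal of that ring. Hence $K(\varphi)\subseteq\ker\partial^1$. The quotient $\ker\partial^1/K(\varphi)$ embeds in $\ker\partial'/\Gamma_\fe(H^1_I(G'))$, which is a quotient of
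$$E=H^1_I(M')/\Gamma_\fe(H^1_I(M')).$$
By Proposition \ref{three}, it suffices to show that $E\in\F_1$.

The associated primes of $E$ over $R^\flat$ lie in $V(IR^\flat)\setminus V(\fe)$, and all primes in this set have dimension at most $2$. So a prime $\fs\in\Supp E$ of dimension at least $2$ has dimension exactly $2$, and it is one of the finitely many minimal primes of $IR^\flat$. Every associated prime $\p\subseteq\fs$ of $M'$ has dimension at least $4$, so $\height\fs/\p\ge2$. By Lemma \ref{fin}, $H^1_I(M')_\fs=H^1_\fs(M'_\fs)$ is finitely generated. Thus $E\in\F_1$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
For an ideal $I$ of an excellent ring $R$, conditions {\rm(i)--(iv)} of Theorem 2 are equivalent.
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) is trivial. Condition (iii) is equivalent to the same condition with $D_I(M)$ in place of $H^1_I(M)$, and it is automatic at primes $\p\not\supseteq I$. So (ii)$\Rightarrow$(iii) follows from Lemma \ref{serre}, with $J=\p$, by localizing at $\p$.

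(iii)$\Rightarrow$(iv). Condition (iii) passes to finite $R$-algebras and to their localizations. If (a) fails, there is a prime $\q$ of $\oR$ such that $\height I\oR_\q\ge2$ and $\dim\oR_\q/I\oR_\q\ge2$. The completion of $\oR_\q$ is a domain, so Theorem \ref{hart} contradicts (iii). Thus (a) holds. Corollary \ref{aff}, applied to the factors of $\oR$, gives $\cd(\fd,\oR)\le1$.

Let $B$ be a domain factor of $\overline{R_n}$, with its structure maps $\sigma_1,\dots,\sigma_n:\oR\to B$. Put $J_i=\sigma_i(\fd)B$ and $J=\sum_iJ_i$. We must show that $\cd(J^\delta,B)\le1$, and we may assume that some $J_i$ is nonzero. If $IB=0$, then (a) shows that the nonempty open set $\Spec B\setminus V(J_i)$ has dimension at most one. So $\dim B\le2$, and Lemma \ref{cd}(3) applies.

Suppose that $IB\ne0$. For each $i$, regard $B$ as an $\oR$-module through $\sigma_i$, and choose a surjection $F_i\to B$ from a finite free $\oR$-module. We have $D_I(F_i)=D_\fd(F_i)$ by normality, and $D_\fd$ is exact. So the image of $D_I(F_i)$ in $D_I(B)$ is the subring $D_{J_i}(B)$. Let $M=F_1\times_B\dots\times_BF_n$, a finitely generated $R$-module. By left exactness, $D_I(M)$ is the fibre product of the $D_I(F_i)$ over $D_I(B)$. It therefore maps onto
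$$\bigcap_iD_{J_i}(B)=D_J(B).$$
By (iii), $D_J(B)$ has finite dimensional fibres over $R$, hence over $B$. Corollary \ref{aff} now gives (b).

(iv)$\Rightarrow$(i). Let $\p\supseteq I$ be prime and let $R'$ be the completion of $R_\p$. Bass numbers at $\p$ may be computed over $R'$. So by Proposition \ref{suff} and Lemma \ref{tame}, it suffices to check (iv) for $IR'$.

The map $R\to R'$ is regular. Hence normalizations of finite $R$-algebras commute with $-\otimes_RR'$, and by flatness so do the zero sets of divisorial parts. This gives (b). For a local ring $B$ of $\oR$, condition (a) has the following meaning. If $\fd B=B$, it says that $\dim B/IB\le1$. Otherwise it says that $\dim B/\q\le2$ for each minimal prime $\q$ of $IB$ not containing $\fd$. Both statements pass to $\widehat B$, and $\overline{R'}$ is a product of such completions. This gives (a).
\end{proof}

\begin{rem}
Suppose that $\oR$ is generated by $r$ elements as an $R$-module. Then there are at most $r$ distinct $R$-algebra maps from $\oR$ to a given domain. In Lemma \ref{lifts}(2) we may take the $\sigma_i$ distinct. So it is enough to require (b) for $n\le r$.
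\end{rem}

\begin{rem}
We recover the necessity part of \cite[Theorem 2]{B1}. Let $(R,\m)$ be complete local, $I\in\mathscr I(R)$, $\p$ a minimal prime and $B=\overline{R/\p}$. Condition (ii) holds, hence so does (iv). If $\fd B=B$, then $\dim R/(I+\p)\le1$. Otherwise $D=D_I(B)=D_\fd(B)$ satisfies $\m D=D$. By Lemma \ref{serre}, $D/ID$ is finitely generated, so it vanishes by Nakayama's lemma. Thus $\cd(I,R/\p)\le1$.
\end{rem}

The tensor powers in (b) cannot be dispensed with.

\begin{exam}
Let $n\ge2$, and let $\lambda_1,\dots,\lambda_n$ be distinct elements of a field $k$. In $S=k[[x,y,u,v]]$ put $a=xu+yv$, $\ell_j=u-\lambda_jv$ and $f_i=\prod_{j\ne i}\ell_j$. Let
$$R=S[z]\Big/\Big(\prod_i(z-\lambda_ia)\Big),\qquad I=\bigcap_i(z-\lambda_ia,\ f_i).$$
Then $\oR=S^n$. On the $i$th factor, $V(I)=V(f_i)\cup V(a,\ell_i)$, and $V(a,\ell_i)$ has dimension $2$. So $\fd=\prod_if_iS$, and (a) holds.

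The factors of $R_m$ are indexed by $m$-tuples in $\{1,\dots,n\}$. Let $\Sigma$ be the set of entries of a tuple. The corresponding factor is $S$ if $|\Sigma|=1$, and otherwise it is the normal domain $S/aS$. On it, $\fd_m$ is generated by the $f_i$ with $i\in\Sigma$. This ideal is principal if $|\Sigma|=1$. For $1<|\Sigma|<n$ it has the same radical as $\prod_{j\notin\Sigma}\ell_j$. For $|\Sigma|=n$ its radical is the height one prime $(u,v)$ of $S/aS$. That prime has cohomological dimension $2$, as the quotient $S/(x,y)$ shows.

Thus (b) holds for all $m<n$ and fails for $m=n$. So $I\notin\mathscr B(R)$. The same computation shows that $IR'\in\mathscr B(R')$ whenever $R'$ is the reduced quotient of $R$ defining a union of fewer than $n$ components.
\end{exam}

We close with the problem at a single prime.

\begin{prop}\label{point}
Let $(R,\m)$ be a normal local domain which is excellent or regular, and assume that $R_\q$ is factorial for all $\q\ne\m$. For a proper ideal $I$, the following are equivalent:
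\begin{enumerate}[\upshape(1)]
\item $\mu^j(\m,H^i_I(M))<\infty$ for all $i,j$ and finitely generated $M$;
\item $\Soc H^2_I(M)$ is finite dimensional for all finitely generated $M$;
\item either $\dim R/I\le1$, or $\height I\le1$ and $\cd(I^\delta,R)\le1$.
\end{enumerate}
\end{prop}
\begin{proof}
Lemma \ref{W}(1),(2) and Lemma \ref{tame} give (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial. Assume (2). If $\height I\ge2$, then $\dim R/I\le1$ by Theorem \ref{hart}. Let $\height I\le1$. If $I=0$ or $R$ is regular, then $I^\delta$ is principal. Otherwise $I^\delta$ is locally principal off $\m$ and $D_{I^\delta}(R)=D_I(R)$. Lemma \ref{serre} and Proposition \ref{zmt} then give $\cd(I^\delta,R)\le1$.
\end{proof}

\begin{cor}
Let $I$ be a proper ideal of a regular local ring $S$.
\begin{enumerate}[\upshape(1)]
\item The socles of all $H^i_I(M)$, for all finitely generated $M$, are finite dimensional if and only if $\height I\le1$ or $\dim S/I\le1$.
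\item $I\in\mathscr B(S)$ if and only if either $\dim S/I\le1$, or $\height I\le1$ and every minimal prime $\p$ of $I$ of height at least $2$ has $\dim S/\p\le2$.
\end{enumerate}
\end{cor}
\begin{proof}
Since $I^\delta$ is principal, (1) follows from Proposition \ref{point}. Applied to all localizations of $S$, that proposition shows that $I\in\mathscr B(S)$ if and only if $\dim(V(I)\setminus V(I^\delta))\le1$. This is the condition in (2).
\end{proof}

\begin{thebibliography}{DNT}
\bibitem[AB]{AB} M. Aghapournahr and K. Bahmanpour, \emph{Cofiniteness of weakly Laskerian local cohomology modules}, arXiv:1211.5748.
\bibitem[B1]{B1} K. Bahmanpour, \emph{Cofiniteness over Noetherian complete local rings}, arXiv preprint, January 2019.
\bibitem[B2]{B2} K. Bahmanpour, \emph{On a question of Hartshorne}, Collect. Math. 72 (2021), 527--568.
\bibitem[BN]{BN} K. Bahmanpour and R. Naghipour, \emph{Cofiniteness of local cohomology modules for ideals of small dimension}, J. Algebra 321 (2009), 1997--2011.
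\bibitem[Br]{Br} H. Brenner, \emph{On superheight conditions for the affineness of open subsets}, arXiv:math/0209371.
\bibitem[BS]{BS} M. P. Brodmann and R. Y. Sharp, \emph{Local Cohomology}, 2nd ed., Cambridge University Press, 2013.
\bibitem[DM]{DM} D. Delfino and T. Marley, \emph{Cofinite modules and local cohomology}, J. Pure Appl. Algebra 121 (1997), 45--52.
\bibitem[DNT]{DNT} K. Divaani-Aazar, R. Naghipour and M. Tousi, \emph{Cohomological dimension of certain algebraic varieties}, Proc. Amer. Math. Soc. 130 (2002), 3537--3544.
\bibitem[GH]{GH} J. Goodman and R. Hartshorne, \emph{Schemes with finite-dimensional cohomology groups}, Amer. J. Math. 91 (1969), 258--266.
\bibitem[Ha]{Ha} R. Hartshorne, \emph{Affine duality and cofiniteness}, Invent. Math. 9 (1970), 145--164.
\bibitem[HSt]{HSt} M. Hellus and J. St\"uckrad, \emph{Generalization of an example of Hartshorne concerning local cohomology}, arXiv:math/0703147.
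\bibitem[HM]{HM} D. Helm and E. Miller, \emph{Bass numbers of semigroup-graded local cohomology}, Pacific J. Math. 209 (2003), 41--66.
\bibitem[Hu]{Hu} C. Huneke, \emph{Problems on local cohomology}, Res. Notes Math. 2 (1992), 93--108.
\bibitem[HS]{HS} C. Huneke and R. Y. Sharp, \emph{Bass numbers of local cohomology modules}, Trans. Amer. Math. Soc. 339 (1993), 765--779.
\bibitem[Ly]{Ly} G. Lyubeznik, \emph{Finiteness properties of local cohomology modules}, Invent. Math. 113 (1993), 41--55.
\bibitem[Ma]{Ma} L. Ma, \emph{Infinitely many associated primes of local cohomology modules of ramified regular local rings}, arXiv:2604.10964.
\bibitem[MV]{MV} T. Marley and J. C. Vassilev, \emph{Local cohomology modules with infinite dimensional socles}, Proc. Amer. Math. Soc. 132 (2004), 3485--3490.
\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.
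\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.
\end{thebibliography}
\end{document}
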